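\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Severi inequality $K^2\ge 4\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the inequality $K_S^2\ge 4\chi(S)$, for a minimal smooth complex projective surface $S$ of maximal Albanese dimension, from Clifford's theorem on curves, using a brief induction and Pardini's covering trick.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following statement, known as the Severi inequality:
\smallskip

\noindent{\em The bound $K_S^2\ge 4\chi(S)$ holds for every smooth complex projective surface $S$ that is minimal and has maximal Albanese dimension.}
\medskip

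The argument published by Severi in 1932 (\cite{sev}) has a gap, and the statement reappeared as a conjecture in work of Reid (\cite{reid}) and Catanese (\cite{cat}). Xiao (\cite{xiao}) settled the case of surfaces with an irrational pencil, and Manetti (\cite{man}) the case of ample $K_S$. The first complete proof is due to Pardini (\cite{par}). She pulls $S$ back by multiplication by $d$ on its Albanese variety, blows up a pencil on the resulting cover, applies the slope inequality (\cite{xiao}, \cite{ch}) and lets $d$ tend to infinity.

Several later proofs keep these covers and change the estimate applied to them. Yuan and Zhang (\cite{yz}) use their relative Noether inequality for fibred surfaces. They obtain it from a filtration defined by nef thresholds, estimating $h^0$ and the self-intersection by two weighted sums and then bounding the sum of the weights. Barja (\cite{bar}) and Zhang (\cite{zh}) treat all dimensions, again through fibrations. Barja, Pardini and Stoppino (\cite{bps}) extend the generic number of sections of a line bundle to a function of a real variable, and compare its derivative with that of the volume.
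\medskip

The estimate we apply to the covers is
$$4h^0(L)\le (L+C)^2,$$
where $C$ is any smooth irreducible curve with $C^2\ge 4$ and $L$ is a nef divisor with $LC\le KC$ (Prop.~\ref{bound}). Its advantage is that it can serve as its own inductive hypothesis. In the expansion $L^2+(2LC+C^2)$, the first summand bounds $4h^0(L-C)$ by induction, and the second bounds $4h^0(L|_C)$ by Clifford's theorem. As a result, the proof needs no fibration, blow up, sum over a filtration or volume function, and it makes no appeal to the classification of surfaces.
\medskip

\noindent{\bf Acknowledgments.}
The covers and the passage to the limit are Pardini's (\cite{par}). The closest earlier argument is that of Yuan and Zhang (\cite[\S 2 and \S 4.1]{yz}). From it we take the idea of subtracting a curve, passing to the moving part and controlling the lost sections by Clifford's theorem; a similar use of moving parts and of Clifford's theorem occurs in \cite{xiao}. Our inductive step can also be read as a finite difference version of the comparison of derivatives in \cite{bps}. The contribution of this note is the form of Proposition~\ref{bound} and the resulting simplification.
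\medskip

\noindent{\bf Notation and conventions.}
All surfaces are smooth, connected and projective over the complex numbers. A surface is {\em minimal} if it contains no $(-1)$-curve, and is of {\em maximal Albanese dimension} if its Albanese map is generically finite onto its image. The symbols $\equiv$ and $\sim_{num}$ stand for linear and numerical equivalence. The zero divisor counts as effective. As usual, $p_g(S)=h^0(K_S)$, $q(S)=h^0(\Omega^1_S)$ and $\chi(S)=1-q(S)+p_g(S)$.

\section{The Severi inequality}

Our goal is the result below.

\begin{thm}[Severi inequality]\label{severi}
Every minimal surface $S$ of maximal Albanese dimension satisfies
$$K_S^2\ge 4\chi(S).$$
\end{thm}

We first collect the standard facts that enter the induction. A nef divisor on a surface has non-negative self-intersection. If a non-empty linear system $|D|$ has fixed part $Z$ and moving part $M=D-Z$, then $h^0(M)=h^0(D)$. Moreover $M$, which may be trivial, is nef, because no curve lies in every member of $|M|$. Clifford's theorem will be used in the following form.

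\begin{thm}[Clifford]\label{clifford}
Let $D$ be a divisor on a smooth irreducible projective curve of genus $g$. If $0\le \deg D\le 2g-2$, then
$$2h^0(D)\le \deg D+2.$$
\end{thm}
\begin{proof}
When $h^0(D)$ and $h^1(D)$ are both positive, this is \cite[Ch.~IV, Thm.~5.4]{har}. When $h^0(D)=0$ it is obvious. When $h^1(D)=0$, Riemann--Roch gives $2h^0(D)=2\deg D-(2g-2)\le\deg D$.
\end{proof}

The main step carries this bound from a curve to a surface containing it.

\begin{prop}\label{bound}
Let $C$ be a smooth irreducible curve on a surface $X$, with $C^2\ge 4$. Then every nef divisor $L$ on $X$ with $LC\le K_XC$ satisfies
$$4h^0(L)\le (L+C)^2.$$
\end{prop}
\begin{proof}
We use strong induction on the integer $LC\ge 0$. First we show that
\begin{equation}\label{kernel}
4h^0(L-C)\le L^2.
\end{equation}
This is clear if $|L-C|$ is empty. Otherwise write $L-C=M+Z$, with $M$ the moving part and $Z$ the fixed part. The divisors $M$ and $C$ are nef, so
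$$0\le MC=LC-C^2-ZC<LC.$$
Hence this case does not occur when $LC=0$, and when it does occur the inductive hypothesis applies to $M$. Since $Z$ is effective and $L+M+C$ is nef, we get
$$4h^0(L-C)=4h^0(M)\le (M+C)^2=L^2-Z(L+M+C)\le L^2,$$
which is \eqref{kernel}.

Next, adjunction gives $0\le LC\le K_XC<2g(C)-2$. So by Theorem~\ref{clifford},
\begin{equation}\label{image}
4h^0(L|_C)\le 2LC+4\le 2LC+C^2.
\end{equation}
The restriction sequence of $C$ gives $h^0(L)\le h^0(L-C)+h^0(L|_C)$, and we conclude by adding \eqref{kernel} and \eqref{image}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{severi}]
Denote by $a\colon S\to A$ the Albanese map, and put $q:=q(S)=\dim A$. Since $a(S)$ is a surface, we have $q\ge 2$, and some holomorphic $2$-form on $A$ has non-zero pull-back. Thus $|K_S|$ is not empty. An irreducible curve $\Gamma$ with $K_S\Gamma<0$ would therefore have $\Gamma^2<0$, and would be a $(-1)$-curve by adjunction. Hence $K_S$ is nef.

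Choose a very ample divisor $\Theta$ on $A$, and let $H$ be the divisor class $a^*\Theta$. Then $H^2>0$, so after doubling $\Theta$ we may assume that $H^2\ge 4$. For an integer $d\ge 1$, form the fibre product
$$
\begin{CD}
X @>p>> S\\
@VbVV @VVaV\\
A @>\mu>> A
\end{CD}
$$
where $\mu(x)=dx$. The map $p$ is an \'etale cover of degree $d^{2q}$, and $X$ is connected because $\pi_1(S)$ surjects onto $\pi_1(A)=H_1(S,\Z)/\mathrm{torsion}$. The divisor $K_X\equiv p^*K_S$ is nef. Since $q(X)\ge q\ge 1$, we have
$$p_g(X)\ge\chi(X)=d^{2q}\chi(S).$$

Let $C$ be a general member of the base point free system $|b^*\Theta|$. The relation $\mu^*\Theta\sim_{num}d^2\Theta$ (\cite[Prop.~2.3.5]{bl}) gives
$$C\sim_{num}d^{-2}p^*H,\qquad C^2=d^{2q-4}H^2\ge 4.$$
In particular the system is not composed with a pencil, so $C$ is smooth and irreducible by Bertini's theorem. Proposition~\ref{bound} with $L=K_X$ now yields
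$$4d^{2q}\chi(S)\le 4p_g(X)\le (K_X+C)^2=d^{2q}\,(K_S+d^{-2}H)^2.$$
Dividing by $d^{2q}$ and letting $d\to\infty$, we obtain $4\chi(S)\le K_S^2$.
\end{proof}

\end{document}
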